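\documentclass[aps,prl,onecolumn,letterpaper]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Tr}{{\rm Tr}\,}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\Op}{{\rm Op}}
\newcommand{\ch}{{\rm ch}}
\newcommand{\vol}{{\rm vol}}

\begin{document}

\title{Anomalous Fermi Surface in Curved Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the anomaly in the fermion number of a closed Fermi sheet in the presence of gauge fields
and a curved, time-dependent metric. The derivation covers free fermions with an arbitrary band
structure in any odd number of space dimensions, allows for non-Abelian Berry curvature, and holds to
all orders in gradients. The Wess-Zumino-Witten term of the sheet is replaced by the phase of a
Fredholm determinant, which equals an eta invariant up to local covariant terms. The sheet then has
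the anomaly of a multiplet of Weyl fermions, one for each zero mode of the Dirac operator on the sheet
in the Berry field. These zero modes carry spin. A Fermi sphere with Berry flux $k$ has $k$ times the
triangle anomaly of a Weyl fermion, but $2k-k^3$ times its gravitational anomaly. The suggested tie
between the latter and the $T^2$ chiral vortical effect therefore fails in general. For half-integer
spin it survives modulo 24.
\end{abstract}

\maketitle

{\bf 1.\,\,Introduction.}
A sheet of the Fermi surface with $k$ units of Berry flux does not conserve its fermion number. Levels
flow through it at the rate $k\,\vec E\cdot\vec B/4\pi^2$ per unit volume~\cite{NN,VOLOVIK,SON,YIN}.
Zahed~\cite{ZAHED} traced this triangle anomaly to a gauged Wess-Zumino-Witten (WZW) term, for a Fermi
sphere with an Abelian monopole in flat space. He also suggested that the $T^2$ term of the chiral
vortical effect reflects the gravitational anomaly, and he raised the question of non-Abelian Berry
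curvature.

The gauge anomaly has since been extended to non-Abelian fields and higher dimensions in kinetic
theory~\cite{DWIVEDI} (see also~\cite{LOGA}), to Fermi liquids~\cite{CHEN}, and to Chern-Simons theories
in phase space~\cite{PHASE}. For general band touchings it was studied in~\cite{YEE}. A recent
factorization theorem covers general elliptic symbols on four-manifolds with vanishing rational
Pontryagin class~\cite{ZUBKOV}.

Less is known about the gravitational anomaly of a Fermi surface. In~\cite{BKZ} the spin connection
was inserted in the WZW term at $k=1$. The Weyl value follows there if the squared spin is set to $1/4$
rather than $3/4$. For a Fermi circle, a mixed term inherited from a parent Weyl fermion was noted
in~\cite{MA}. In the vacuum, the anomaly is known for Lifshitz fermions~\cite{BAKAS} and for
relativistic fields of any spin, where it is cubic in the spin~\cite{DUFF}. The index formula for
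spectral flow around a closed cycle~\cite{APS} cannot supply the missing coefficient, since the
Pontryagin number of a three-manifold bundle over a circle is zero.

In this note we determine the local anomaly of an arbitrary closed sheet to all orders in gradients,
together with its global completion. The results are (\ref{R1}), (\ref{R2}) and (\ref{R3}) below.
No Lorentz invariance is assumed, and nothing about the bands deep inside the Fermi sea enters. The
tools are classical theorems of index theory, which we state as we use them. That K-theory reduces
Fermi surfaces to Dirac form is due to Ho\v{r}ava~\cite{HORAVA}. Semiclassical quantization of
unitary symbols and the link between determinants and eta invariants appear in~\cite{MELROSE}, and the
behavior of eta invariants under embeddings is treated in~\cite{BZ}. Our step is to attach a
determinant to each sheet and to deform its symbol in a way that is independent of the background.
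Every correction is then local and covariant, so the gravitational term can be read off.

\vskip0.2cm
{\bf 2.\,\,Fermi Sheets.}
Let the space dimension $d$ be odd, let $K$ be a compact gauge group, and set
$G={\rm Spin}(d)\times K$. The bands span a finite-dimensional unitary representation $V$ of $G$.
A band structure is a smooth Hermitian matrix $h(y,p)$ on $V$ with
\be
h(\Lambda y,\Lambda p)=\Lambda\,h(y,p)\,\Lambda^{-1},\qquad \Lambda\in G .
\label{COV}
\ee
Here $p\in\mathbb R^d$, and $y$ runs over a closed $G$-manifold $Y$ of material parameters, such as an
anisotropy axis. For an isotropic medium $Y$ is a point. Condition (\ref{COV}) does not require
rotational symmetry, since any gauge invariant $h_*(p)$ is included through $Y={\rm Spin}(d)$ and
$h=y\,h_*(y^{-1}p)\,y^{-1}$. At large $p$ we take $h$ to be an elliptic symbol of order $\nu>0$. This
only serves to make the spectrum discrete.

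A {\it sheet} $\Sigma$ is a $G$-invariant, open and closed subset of the compact Fermi surface
$\{\det(h-\mu)=0\}\subset Y\times\mathbb R^d$. It may contain nodes or Lifshitz points. We call it
{\it regular} if the eigenvalue $\epsilon(y,p)$ that crosses $\mu$ has locally constant multiplicity
and nonzero velocity $\partial_p\epsilon$ near $\Sigma$. Its eigenprojector $\Pi$ then defines the Berry
bundle ${\cal E}\to\Sigma$, which may have any rank.

A {\it background} is a closed spin $d$-manifold $M$ with a metric $g$, a $K$-connection $A$, and a
section $\phi$ of the associated bundle with fiber $Y$. All three depend smoothly on a time $t$ in a
compact interval. We use temporal gauge, transport frames along $t$ with the metric $dt^2+g$, and treat
wave functions as half-densities. The Hilbert space is then fixed. We write $R$ and $F$ for the
curvatures of the spatial frame bundle and the gauge bundle over spacetime.

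A quantity is {\it local of weight $n$} if it is a $G$-equivariant polynomial in the spatial curvatures,
$\nabla\phi$ and their covariant derivatives, with $n$ derivatives in all. A curvature counts as two.
The coefficients are smooth functions of $\phi$ (and of $p$, for symbols), and are the same for all
backgrounds. Time derivatives of such quantities are linear in the velocities
$(\dot g,\dot A,\dot\phi)$ and their covariant derivatives. Covariant expressions of this type are also
called local. Chern-Simons forms are not local in this sense.

We count gradients with $\hbar$ and quantize covariantly,
\be
(\Op(a)\psi)(x)=\int\frac{d^dp\,d^dv}{(2\pi\hbar)^d}\,e^{-ip\cdot v/\hbar}\,a(x,p)\,\psi_x(v).
\ee
Here $\psi_x(v)$ is $\psi(\exp_xv)$ transported back to $x$, with $v$ cut off smoothly inside the
injectivity radius. An operator is {\it admissible} if its symbol has an expansion
$\sum_n\hbar^na_n$ with $a_n$ local of weight $n$. The Hamiltonian $H$ is any self-adjoint admissible
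operator with principal symbol $h_0=h(\phi,p)$ and with $h_n$ of order $\nu-n$ at large $p$. Magnetic
moments, curvature couplings and all other non-minimal terms are thus arbitrary near the Fermi surface.

The sign $\simeq$ denotes equality up to $O(\hbar^N)$ for every $N$, also after differentiation in $t$.
A {\it local functional} is an asymptotic series
\be
{\cal L}=\sum_{n\geq0}\hbar^{n-d}\int_M\ell_n\,\vol
\label{LOC}
\ee
with $\ell_n$ a local scalar of weight $n$. We use three standard properties of the covariant symbol
calculus~\cite{WIDOM} and the semiclassical functional calculus~\cite{DS}.

(i) Products of admissible operators are admissible, and principal symbols multiply. Each coefficient of
a product at $(x,p)$ depends on finitely many derivatives of the factors at that point. Likewise
$\partial_t\Op(a)$ has a local symbol that depends only on the derivatives of $a$ at that point.

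(ii) If the $a_n$ decrease rapidly in $p$, the diagonal kernel of $\Op(a)$ is
$\int d^dp\,a/(2\pi\hbar)^d$, so its trace is a local functional. If also $1+a_0$ is invertible, then
for small $\hbar$ the operator $1+\Op(a)$ has an inverse of the same kind.

(iii) For a Schwartz function $w$, the operator $w(H)$ is admissible with rapidly decreasing
coefficients and principal symbol $w(h)$. Its expansion follows term by term from
\be
w(H)=-\frac1\pi\int d^2z\;\bar\partial\tilde w(z)\,r_z,\qquad r_z=(z-H)^{-1},
\label{HS}
\ee
where $\tilde w$ extends $w$, is supported over ${\rm supp}\,w$, and has
$\bar\partial\tilde w=O(|{\rm Im}\,z|^\infty)$. The symbol coefficients of $r_z$ at $(x,p)$ are
holomorphic in $z$ away from the eigenvalues of $h(\phi(x),p)$. The remainders grow at most like powers
of $1/|{\rm Im}\,z|$.

To single out a sheet, choose a smooth invariant function $\zeta(y,p)$ of compact support that equals 1
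near $\Sigma$ and 0 near the rest of the Fermi surface. Set $\hat\zeta=\Op(\zeta)$. The set
$C={\rm supp}\,\zeta\cap{\rm supp}(1-\zeta)$ is compact and misses the Fermi surface. Hence for some
$\delta>0$ no eigenvalue of $h$ lies within $2\delta$ of $\mu$ on a neighborhood of $C$. Let $f$ be a
smooth step, equal to 1 below $\mu-\delta$ and to 0 above $\mu+\delta$. We define
\be
\Gamma(t,x)=-{\rm Re}\;\tr\langle x|\,\hat\zeta\,f'(H)\,\dot H\,|x\rangle .
\label{FLOW}
\ee
Without $\hat\zeta$, the integral of (\ref{FLOW}) is $-\sum_nf'(E_n)\dot E_n$, the smoothed rate at
which levels rise through the Fermi energy. So $\Gamma$ is the density of level flow through $\Sigma$,
which is the source of quasiparticles in the sense of~\cite{NN}. The divergence of a local current can be
absorbed in the quasiparticle current. What remains of $\Gamma$ is the covariant anomaly.

\vskip0.2cm
{\bf 3.\,\,WZW Functional.}
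The levels enclosed by one sheet cannot be counted in general, because bands cross inside the sea. They
can be counted modulo integers, since full and empty levels both drop out of $e^{2\pi if(H)}$. With
$w=e^{2\pi if}-1$, which has compact support, we set
\be
U_\Sigma=1+\hat\zeta\,w(H),\qquad N[U]=\frac1{2\pi}\arg\det U,\qquad N_\Sigma=N[U_\Sigma].
\label{DET}
\ee
By (iii) and Stokes' theorem, all symbol coefficients of $w(H)$ vanish near $C$. The principal symbol
$u_\Sigma=1+\zeta w(h)$ is therefore unitary. By (ii) the Fredholm determinant is nonzero for small
$\hbar$. Like a WZW term, $N_\Sigma$ is defined modulo 1 and has a local variation, which we now compute.

Comparing symbols near $C$, inside $\{\zeta=1\}$ and inside $\{\zeta=0\}$, we find from (i)
\be
U_\Sigma^{-1}\dot U_\Sigma\simeq\hat\zeta\,b\,\partial_tw(H),\qquad b=e^{-2\pi if(H)} .
\ee
Formula (\ref{HS}) gives $\partial_tw(H)$ when $r_z$ is replaced by $r_z\dot Hr_z$, and $w'(H)$ when it
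is replaced by $r_z^2$. Since $b$ commutes with $r_z$, cyclicity of the trace yields
\be
\Tr\hat\zeta\,b\left(\partial_tw(H)-w'(H)\dot H\right)
=-\frac1\pi\int d^2z\;\bar\partial\tilde w\;\Tr[r_z,\hat\zeta]\,b\,r_z\dot H .
\label{COMM}
\ee
The symbol coefficients of the commutator are supported in $C$. There every coefficient is holomorphic
in $z$ on the support of $\tilde w$, so each order of (\ref{COMM}) vanishes by Stokes' theorem. The
remainders are controlled by $\bar\partial\tilde w=O(|{\rm Im}\,z|^\infty)$. Finally
$b\,w'(H)=2\pi if'(H)$, and we obtain
\be
\int_M\Gamma\,\vol\simeq-\dot N_\Sigma .
\label{VAR}
\ee

Next we show that $N[U]$ is topological up to local terms. Let $U_0$ and $U_1$ be admissible, with
$U_0-1$ and $U_1-1$ rapidly decreasing in $p$. Suppose that their principal symbols are joined by a
smooth path $u_s(y,p)$ of invertible equivariant symbols, with $u_s-1$ rapidly decreasing. Put
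\be
U_s=\Op(u_s)+(1-s)\left(U_0-\Op(u_0)\right)+s\left(U_1-\Op(u_1)\right).
\ee
This operator is admissible with principal symbol $u_s$, so it is invertible for small $\hbar$. By (i)
and (ii),
\be
N[U_1]-N[U_0]=\frac1{2\pi}\,{\rm Im}\int_0^1ds\;\Tr U_s^{-1}\partial_sU_s\simeq{\cal L}\pmod 1
\label{HOM}
\ee
for a local functional ${\cal L}$. It is essential here that the path lives on $Y\times\mathbb R^d$.
It is chosen once, before any background is specified.

\vskip0.2cm
{\bf 4.\,\,Berry Zero Modes.}
Write $u\sim u'$ if two symbols are joined by such a path after unit matrices in further
representations of $G$ are appended. Appending them does not change $N$. Continuous paths can be smoothed
and averaged over $G$, so the classes form the group $K^1_G(Y\times\mathbb R^d)$ under direct
sums~\cite{SEGAL}.

Any equivariant vector bundle $W$ on $Y$ is the range of a smooth equivariant orthogonal projector
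$q(y)$ in some representation of $G$~\cite{SEGAL}. With $\gamma\cdot p$ the Weyl Hamiltonian and
$f_0=\frac12{\rm erfc}$, let
\be
u_W=1+\left(e^{2\pi if_0(\gamma\cdot p)}-1\right)\otimes q(y).
\ee
This describes Weyl fermions with internal space $W$. Its class does not depend on the position or
shape of the step, as steps can be interpolated linearly. Let $K_G(Y)$ be the group of formal
differences of equivariant bundles. Equivariant Bott periodicity~\cite{BOTT} states that for odd $d$,
and $G$ acting on $\mathbb R^d$ through ${\rm Spin}(d)$, the map $W\mapsto[u_W]$ is an isomorphism from
$K_G(Y)$ onto $K^1_G(Y\times\mathbb R^d)$. Every sheet thus determines a unique class $W=W_+-W_-$ with
\be
u_\Sigma\oplus u_{W_-}\sim u_{W_+}.
\label{W}
\ee
By linear interpolation again, $W$ is independent of $f$ and $\zeta$.

For a regular sheet, $W$ can be read off from the Berry field. The slices $\Sigma_y$ are closed
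hypersurfaces in $\mathbb R^d$. The Fermi velocity trivializes their normal bundle, so that
\be
T\Sigma_y\oplus\mathbb R=\mathbb R^d
\label{NORMAL}
\ee
equivariantly, and they inherit a spin structure. For small $\delta$ we have
$u_\Sigma=e^{2\pi if(\epsilon)}\Pi+1-\Pi$ on a collar of $\Sigma$, and $u_\Sigma=1$ outside. This is the
product of ${\cal E}$ with the Bott class of the normal line, extended to $Y\times\mathbb R^d$. Forming
this class and then inverting the Bott isomorphism is the definition of the topological index. The index
theorem for equivariant families~\cite{AS} equates it with the analytic index. Hence
\be
W={\rm ind}\,D_{\Sigma,{\cal E}}=\ker D^+_{\Sigma,{\cal E}}-\ker D^-_{\Sigma,{\cal E}},
\label{ZERO}
\ee
understood as an index bundle over $Y$. Here $D_{\Sigma,{\cal E}}$ is the Dirac operator on $\Sigma_y$
coupled to the Berry connection. We orient $\Sigma_y$ by the velocity, with the overall sign chosen so
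that the sheet of $\gamma\cdot p$ has $W=1$. Rotations act on the zero modes, so $W$ couples to the spin
connection.

\vskip0.2cm
{\bf 5.\,\,Chiral and Gravitational Anomaly.}
It remains to evaluate $N$ for Weyl fermions. For a bundle $W$ with projector $q=q(\phi)$, let $D$ be the
Dirac operator on $M$ in the ambient representation, and let $D_W=qDq$ on the range of $q$. The operator
$D'=qDq+(1-q)D(1-q)$ commutes with $q$, and $\hbar D'$ is an admissible Hamiltonian. By (iii),
$U_W=1+q\,(e^{2\pi if_0(\hbar D')}-1)$ is admissible with principal symbol $u_W$. In terms of the
eigenvalues $\lambda$ of $D_W$, and modulo 1,
\be
N[U_W]=\frac12\dim\ker D_W+\frac12\sum_{\lambda\neq0}{\rm sgn}\lambda\;{\rm erfc}(\hbar|\lambda|)
=\frac12\dim\ker D_W+\int_\hbar^\infty\frac{ds}{\sqrt\pi}\,\Tr D_We^{-s^2D_W^2}.
\label{ERFC}
\ee
We need two results of~\cite{APS,BF}. First, the last integrand is $O(s)$ as $s\to0$, and at $\hbar=0$
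the right side is the reduced eta invariant $\xi(D_W)=\frac12(\eta+\dim\ker D_W)$. Second, $\xi$ is smooth
modulo 1, with
\be
-\dot\xi(D_W)\,dt=\int_M\left[\hat A(R)\,\ch(W)\right]_{d+1}.
\label{APSV}
\ee
Here $\ch(W)$ is the Chern character form of the connection $q\nabla$ over spacetime,
$\hat A=1-p_1/24+\dots$, and $p_1=-\tr R\wedge R/8\pi^2$. The sign in (\ref{APSV}) fixes our orientation of
spacetime.

By (ii) and (iii), $\Tr sD_We^{-s^2D_W^2}$ has an expansion $\sum_ns^{n-d}c_n$, where $c_n$ is the integral
of a local scalar of weight $n$. The $O(s)$ bound forces $c_n=0$ for $n\leq d$. The part of the integral
in (\ref{ERFC}) missing between $0$ and $\hbar$ is therefore the local functional
$\pi^{-1/2}\sum_{n>d}\hbar^{n-d}c_n/(n-d)$. Now apply (\ref{HOM}) to the two sides of (\ref{W}). Since $N$
is additive under direct sums, we find
\be
\boxed{\;N_\Sigma\simeq\xi(D_W)+{\cal L}\pmod 1\;}
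\label{R1}
\ee
with $\xi(D_W)=\xi(D_{W_+})-\xi(D_{W_-})$ and ${\cal L}=\int_M\ell\,\vol$ a local functional. This is
Luttinger's count for a single sheet, completed to all orders. Its only non-local term is an eta
invariant.

We can also remove the integral over space. By (\ref{VAR}), (\ref{APSV}) and (\ref{R1}), each order of
\be
dt\wedge\left(\Gamma\,\vol+\partial_t(\ell\,\vol)\right)-\left[\hat A(R)\,\ch(W)\right]_{d+1}
\label{DIFF}
\ee
integrates to zero over $M$ on every background. Each order is also local and linear in the velocities.
Using the Leibniz rule, write it as the divergence of a local current plus terms in which
$\dot g$, $\dot A$ and $\dot\phi$ appear without derivatives. At a given time the velocities are arbitrary,
so the coefficients of these terms vanish. Hence, point by point,
\be
\boxed{\;\Gamma\,dt\wedge\vol\simeq\left[\hat A(R)\,\ch(W)\right]_{d+1}+dJ\;}
\label{R2}
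\ee
with $J$ a series of local $d$-forms. Equations (\ref{R1}) and (\ref{R2}) hold for every sheet, regular or
not, with $W$ defined by (\ref{W}). The dispersion law, the couplings $h_n$ and the step $f$ otherwise
enter only ${\cal L}$ and $J$. The anomaly receives no correction at any order in gradients.

For a regular sheet, the cohomological form of (\ref{ZERO}) is
$\ch(W)=\int_{\Sigma_y}\hat A(T\Sigma_y)\,\ch({\cal E})$ in the equivariant cohomology of $Y$~\cite{AS}.
By (\ref{NORMAL}) we may replace $\hat A(T\Sigma_y)$ by the $\hat A$ class of $\mathbb R^d$. The Chern-Weil
map substitutes the curvatures and the covariant differential of $\phi$ into an equivariant form, and it
commutes with the differentials~\cite{BGV}. An equivariantly exact form thus becomes $d$ of a local form,
and
\be
\boxed{\;\Gamma\,dt\wedge\vol\simeq
\Big[\hat A(R)^2\int_{\Sigma_\phi}\tr e^{{\cal F}/2\pi}\Big]_{d+1}+dJ'.\;}
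\label{R3}
\ee
Here ${\cal F}$ is the Hermitian curvature of the Berry connection $\Pi\nabla$, Abelian or not, with
components along momentum, space and time. At $R=0$ this has the form known from kinetic and phase space
arguments~\cite{DWIVEDI,PHASE}. In curved space one factor of $\hat A$ comes from $M$ and the other from
the Fermi surface itself.

\vskip0.2cm
{\bf 6.\,\,Spherical and Axial Sheets.}
From now on $d=3$. We first take $Y$ to be a point, with $N_f$ identical flavors. Let $V_j$ be the spin $j$
representation and $L_k$ the line bundle of helicity $k/2$ on a Fermi sphere with outward velocity. Its
Berry flux is $k$. Equivariant bundles on the sphere are determined by their helicities, so for $k\geq1$
\be
L_1\otimes V_{(k-1)/2}=L_k\oplus V_{(k-2)/2},\qquad V_{k/2}=L_k\oplus L_{-k}\oplus V_{(k-2)/2},
\label{CG}
\ee
with $V_{-1/2}=0$. A constant Berry bundle $V_j$ has $W=0$, because its symbol $e^{2\pi if(|p|)}$ contracts
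to 1 through $e^{2\pi isf(|p|)}$. The bundle $L_1\otimes V_j$ has $W=V_j$ by definition. Thus (\ref{CG})
gives, per flavor,
\be
W={\rm sgn}(k)\,V_{(|k|-1)/2},\qquad
\ch(W)=\frac{\sinh(kx/2)}{\sinh(x/2)}=k+\frac{k^3-k}{24}\,x^2+\dots,
\label{WK}
\ee
where $x^2=p_1$. This is the familiar multiplet of zero modes around a monopole, as (\ref{ZERO}) requires.
An inward velocity reverses both $k$ and $W$. Inserting (\ref{WK}) in (\ref{R2}) we get
\be
\Gamma\,dt\wedge\vol\simeq\frac{k}{8\pi^2}\,\tr F\wedge F-\frac{N_f\,c}{24}\,p_1+dJ,\qquad c=2k-k^3 .
\label{SPHERE}
\ee
For a degenerate sheet, ${\cal E}$ is a sum of bundles $L_k$ even when its connection is non-Abelian, and
the contributions add.

Neither term of (\ref{SPHERE}) can be moved into $J$. The only candidates for a local scalar of weight three
are $\epsilon^{ijl}\nabla_iR_{jl}$ and $\epsilon^{ijl}\nabla_iF_{jl}$, and both vanish identically. So
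$\ell_3=0$, and the $\hbar^0$ term of $\int_M\Gamma\,\vol$ is exactly the integral of the anomaly. Its
gravitational part is proportional to $\dot g$ contracted with the Cotton tensor, which is nonzero in
general. At the node itself, level crossings can account for only a small part of the gravitational
anomaly~\cite{STONE}. The smoothed flow through a Fermi surface accounts for all of it.

For $K=U(1)$ the first term of (\ref{SPHERE}) is $k\,\vec E\cdot\vec B/4\pi^2$, the result
of~\cite{SON,ZAHED}. The second has $c=1,-4,-21$ for $k=1,2,3$. In (\ref{R3}) the Berry curvature
contributes $-k^3$ to $c$, which alone has the wrong sign for a Weyl fermion, and each $\hat A$ contributes
$k$. The evident extensions of~\cite{BKZ}, with squared spin $1/4$ or $k^2/4$, would give $c=k$ or $c=k^3$.
Our $c$ agrees with the relativistic anomaly for spin $k/2$~\cite{DUFF}. There the cubic polynomial comes
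from combining fields and ghosts. Here it belongs to a single band with any dispersion law.

Next let the medium have a symmetry axis, so that $Y=S^2$, and take one flavor of unit $U(1)$ charge. This
includes multi-Weyl nodes. Now $W$ is a virtual representation of the rotations about the axis. Their fixed
points on a regular sheet are the points $a$ where it meets the axis. Let $\sigma_a$ be the sign of the
velocity along the axis, and $S_a$ the spin about the axis acting on ${\cal E}_a$. The fixed point
formula~\cite{AB} gives the character of (\ref{ZERO}) as
$\sum_a\sigma_a\tr e^{i\theta S_a}/(2i\sin\frac\theta2)$. Put $\kappa_n=\sum_a\sigma_a\tr S_a^n$. Regularity
at $\theta=0$ requires $\kappa_0=0$. Let $e$ be the Euler form of the planes normal to the axis, with its
sign chosen so that spin $S$ has Chern form $Se$. Then $p_1=e^2$ up to $d$ of a local form, and (\ref{R2})
becomes
\be
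\Gamma\,dt\wedge\vol\simeq\frac{\kappa_1}{8\pi^2}\,F\wedge F+\frac{\kappa_2}{4\pi}\,F\wedge e
+\frac{2\kappa_3-\kappa_1}{12}\,e\wedge e+dJ .
\label{AXIAL}
\ee
The spins at the poles thus fix the whole anomaly, and $\kappa_1$ is the Berry flux. For two poles with
$S_a=\pm k/2$ we recover (\ref{SPHERE}). If instead $Y={\rm Spin}(3)$, the field $\phi$ is a preferred frame.
Then $p_1$ is $d$ of a local form, and only the gauge term is invariant.

\vskip0.2cm
{\bf 7.\,\,Global Level Count.}
Equation (\ref{R1}) contains more than its variation. Consider a Fermi sphere with one flavor and no gauge
field. Every closed spin three-manifold bounds a compact spin four-manifold $X$, whose metric we take to be
a product near the boundary. By the index theorem of~\cite{APS}, $\xi(D_W)$ equals $\int_X\hat A\,\ch(W)$
modulo 1, up to a universal sign, for any extension of $W$ to $X$. For $k\geq1$ we extend (\ref{WK}) as the
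$(k-1)$th symmetric power of the chiral spinors of $X$. This replaces $x^2$ by $p_1\pm2e_X$, where the Euler
form $e_X$ integrates to $\chi(X)$. The $\hbar^0$ term of (\ref{R1}) is then
\be
N^{(0)}_k=(2k-k^3)\,\xi(D)+\frac{k^3-k}{12}\,\chi(X)\pmod 1,
\label{GLOBAL}
\ee
with $D$ the untwisted Dirac operator. The last term is a multiple of $1/2$, so its sign is immaterial. It
matters only for $k\equiv2$ modulo 4, where it is a $\mathbb Z_2$ contribution that (\ref{SPHERE}) cannot
detect.

We can test (\ref{GLOBAL}) by counting levels directly. Take $h=p^2+\vec S\cdot\vec p$ with spin $s\geq k/2$ and
$\mu>\delta$, minimally coupled on the unit sphere $S^3$. The states form $SU(2)\times SU(2)$ multiplets
$(j_1,j_2)$ with $|j_1-j_2|\leq s\leq j_1+j_2$, each occurring once. With $k=2(j_1-j_2)$ and $P=j_1+j_2+1$,
their energies are
\be
E=(\hbar P)^2+\frac k2\,\hbar P+\hbar^2\left(\frac{k^2}4-1-s(s+1)\right).
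\ee
The sheet of flux $k$ is the tower with this value of $k$. Now divide by $\mathbb Z_m$ in the first $SU(2)$,
with $m>k$ odd. With $n=2j_2+1=P-k/2$ and $\theta_l=2\pi l/m$, the count of invariant states is
\be
N_\Sigma\simeq\frac1m\sum_{l=0}^{m-1}\sum_{n\geq0}n\,\frac{\sin(n+k)\theta_l}{\sin\theta_l}\,f(E)\pmod 1 .
\ee
Starting the tower at $n=0$ changes the sum only by an integer.

For $l=0$ the Euler-Maclaurin formula gives $\int_0^\infty dP\,(P^2-k^2/4)f(E)+(k^3-k)/12$. The integral
contains only odd powers of $\hbar$. For $l\neq0$ the sum over $n$ equals its Abel sum to all orders, namely
$-\sin k\theta_l/(4\sin\theta_l\sin^2\frac{\theta_l}2)$. We expand $\sin k\theta/\sin\theta=\sum_a\cos a\theta$
over $a=1-k,3-k,\dots,k-1$. Then $\sum_aa^2=(k^3-k)/3$, the sum $\sum_a|a|$ is even, and
\be
\sum_{l=1}^{m-1}\frac{\cos a\theta_l}{4\sin^2(\theta_l/2)}=\frac{m^2-1}{12}-\frac{|a|(m-|a|)}2 .
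\ee
Collecting terms,
\be
N^{(0)}_k=\frac{2k-k^3}{12m}-\frac{km}{12}
=(2k-k^3)\,\frac{1-m^2}{12m}-\frac{k^3-k}{12}\,m\pmod 1 .
\ee
This is (\ref{GLOBAL}). Indeed $\xi(D)=(1-m^2)/12m$ on this lens space, and it bounds the resolved $A_{m-1}$
singularity, which is spin and has $\chi=m$. The count confirms both $2k-k^3$ and the $\mathbb Z_2$ term
independently of Sections 4 and 5.

\vskip0.2cm
{\bf 8.\,\,Vortical Effect.}
For the comparison with transport we take the vortical current from kinetic theory~\cite{YIN,LOGA,BKZ}. The
modes of a sheet with energy in $d\epsilon$ carry the current $k\vec B\,n_F(\epsilon)\,d\epsilon/4\pi^2$, where
$n_F$ is the Fermi function. A slow rotation $\vec\omega$, coupled to the energy current as for relativistic
fermions, replaces $\vec B$ by $2\epsilon\vec\omega$. The Sommerfeld expansion then gives the thermal current
$kT^2\vec\omega/12$ for each sheet.

The tie suggested in~\cite{ZAHED}, in the form known for Weyl fields~\cite{LAND}, would make this current
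$c\,T^2\vec\omega/12$. For spherical sheets with fluxes $k_i$, (\ref{SPHERE}) shows that the two coefficients
differ by
\be
\sum_ik_i-\sum_ic_i=\sum_i(k_i-1)\,k_i\,(k_i+1).
\label{TIE}
\ee
For one sheet the tie therefore holds if and only if $|k|\leq1$, that is, when the zero modes carry no spin.
For a sharp counterexample, take a spin $3/2$ node $\vec S\cdot\vec p$ together with four Weyl nodes
$-\vec\sigma\cdot\vec p$, at $\mu>0$. The fluxes are $3,1,-1,-1,-1,-1$. The total triangle anomaly and the total
$T^2$ vortical current both vanish, while $\sum_ic_i=-24$.

For half-integer spin every $k_i$ is odd, and each term on the right of (\ref{TIE}) is divisible by 24. The tie
then always holds modulo 24. This matches the arguments from global anomalies, which fix the thermal
coefficient only up to discrete shifts~\cite{GOLKAR}. A mismatch of this kind was already known for
relativistic Rarita-Schwinger fields~\cite{PTZ}. Here it arises in ordinary band Hamiltonians, with no
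constraints or ghosts.

\vskip0.2cm
{\bf 9.\,\,Conclusions.}
A closed Fermi sheet has the same anomaly as Weyl fermions valued in its Berry zero modes. This holds for the
local level flow to all orders in gradients, and globally for the level count modulo integers. The triangle
anomaly of~\cite{ZAHED} measures the net number of zero modes. The gravitational anomaly also measures their
spin, which the $T^2$ vortical effect does not. Non-Abelian Berry curvature enters through its Chern character
in (\ref{R3}).

Our derivation is for free fermions in the continuum. It does not cover sheets that wrap the Brillouin zone,
or tunneling between sheets, which lies beyond all orders in gradients. Since $W$ is discrete, we expect it to
be stable against interactions that preserve the Fermi liquid, but we have not proved this.

\end{document}
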